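\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\rs}{r_\perp}
\newcommand{\rp}{r_\parallel}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

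\title[A short proof of sharp non-uniqueness for 3D MHD]
{A short proof of sharp non-uniqueness for 3D magnetohydrodynamic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the non-uniqueness theorem of Li, Zeng and Zhang for
the 3D hyper viscous and resistive MHD equations in supercritical spaces
$L^\gamma_tW^{s,p}_x$. One construction covers all dissipation exponents in
$[1,3/2)$ and both supercritical regimes. The solutions are smooth off a set of
times of arbitrarily small Hausdorff dimension. They lie in $H^{\beta'}_{t,x}$
for an explicit $\beta'>0$ which depends, as in the original proof, on the
exponents and on the dimension bound. The argument rests on two observations.
In Els\"asser variables the stress can be cancelled one entry at a time, so no
geometric lemma is needed. Moreover, the cut-off that glues local solutions can
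itself serve as the temporal building block, so the amplitudes do not depend on
time and no stability estimate is needed.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction and main results}

\subsection{Introduction}
We study the magnetohydrodynamic (MHD) equations on $[0,T]\times\T^3$, where
$\T^3=(\R/2\pi\mathbb Z)^3$:
\begin{equation}\label{MHD}
\left\{\begin{aligned}
&\p_tu+\nu_1(-\Delta)^\alpha u+(u\cdot\nabla)u-(B\cdot\nabla)B+\nabla P=0,\\
&\p_tB+\nu_2(-\Delta)^\alpha B+(u\cdot\nabla)B-(B\cdot\nabla)u=0,\\
&\dv u=\dv B=0.
\end{aligned}\right.
\end{equation}
The unknowns are the velocity $u$, the magnetic field $B$ and the pressure $P$.
Throughout, $\nu_1,\nu_2\ge0$ and $1\le\alpha<3/2$. Taking $\alpha=1$ and $B=0$
gives the Navier--Stokes equations (NSE).

Convex integration entered fluid dynamics with the work of De Lellis and
Sz\'ekelyhidi \cite{DS09}. Buckmaster and Vicol \cite{BV19} added intermittency
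and obtained non-unique finite energy weak solutions of NSE. Using Isett's
gluing technique \cite{I18}, Buckmaster, Colombo and Vicol \cite{BCV} made such
solutions smooth off a fractal set of times. Cheskidov and Luo \cite{CL22,CL23}
then used intermittency in time to approach endpoints of the
Lady\v zenskaja--Prodi--Serrin (LPS) uniqueness condition. See \cite{LQZZ} for
the hyperdissipative case.

For ideal MHD, bounded wild solutions are due to Faraco, Lindberg and
Sz\'ekelyhidi \cite{FLS}, and solutions with non-constant magnetic helicity to
Beekie, Buckmaster and Vicol \cite{BBV}. Viscosity and resistivity were treated
by Li, Zeng and Zhang \cite{LZZ1} for $\alpha<5/4$. In \cite{LZZ} the same
authors passed the Lions exponent $5/4$ and, for $\alpha=1$, reached the sharp
classes $L^\gamma_tL^\infty_x$, $\gamma<2$. These classes were also reached by
Nie and Ye \cite{NY}. Recently Dai \cite{Dai} and Miao, Nie and Ye \cite{MNY}
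obtained borderline non-uniqueness for $\alpha=1$ through the inverse cascade
mechanism of \cite{CP,CDP}. The results of \cite{NY,Dai,MNY} do not include
$\alpha>1$ or the approximation of arbitrary smooth fields.

\subsection{Main results}
Our purpose is to prove the main theorem of \cite{LZZ} by a short,
self-contained argument. For $\gamma,p\in[1,\infty]$ put
\[
s_1:=\frac{2\alpha}{\gamma}+\frac{2\alpha-2}{p}+1-2\alpha,\qquad
s_2:=\frac{4\alpha-4}{\gamma}+\frac2p+1-2\alpha .
\]
The two supercritical regimes of \cite{LZZ} are
$\mathcal S_i:=\{(s,\gamma,p):0\le s<s_i\}$, $i=1,2$. For a triple in their
union we measure the available room by
\begin{equation}\label{eps}
\ve:=\tfrac15\min\big\{3-2\alpha,\ \max\{s_1,s_2\}-s\big\}\in(0,\tfrac15].
\end{equation}

\begin{definition}[Weak solutions]\label{Def-weak}
Let $u,B\in L^2_{t,x}$ be divergence free and mean free at each time. They form
a weak solution of \eqref{MHD} with datum $(u_0,B_0)$ if every divergence-free
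$\varphi\in C_c^\infty([0,T)\times\T^3)$ satisfies
\begin{align*}
\int u_0\cdot\varphi(0)+\iint u\cdot(\p_t-\nu_1(-\Delta)^\alpha)\varphi
 +(u\otimes u-B\otimes B):\nabla\varphi&=0,\\
\int B_0\cdot\varphi(0)+\iint B\cdot(\p_t-\nu_2(-\Delta)^\alpha)\varphi
 +(B\otimes u-u\otimes B):\nabla\varphi&=0.
\end{align*}
\end{definition}

We write $N_\delta(I)$ for the closed $\delta$-neighborhood of $I$ in $[0,T]$.

\begin{theorem}[cf.\ {\cite[Theorem 1.2]{LZZ}}]\label{Thm-main}
Let $\alpha\in[1,3/2)$, $(s,\gamma,p)\in\mathcal S_1\cup\mathcal S_2$ and
$\eta_*>0$, and set
\[
\beta':=10^{-5}\ve^2\min\{\eta_*,1\}.
\]
Given $\ve_*>0$ and smooth, divergence-free, mean-free fields
$\tilde u,\tilde B$ on $[0,T]\times\T^3$, one can find fields $u,B$ and a
countable union $\mathcal G\subseteq[0,T]$ of open intervals with the following
properties.
\begin{enumerate}[(i)]
\item $(u,B)$ is a mean-free weak solution of \eqref{MHD} with datum
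$(\tilde u(0),\tilde B(0))$.
\item $u$ and $B$ belong to $H^{\beta'}_{t,x}\cap L^\gamma_tW^{s,p}_x$ and are
smooth on $\mathcal G\times\T^3$. If $(\tilde u,\tilde B)$ solves \eqref{MHD}
on some $[0,t_0]$ with $t_0>0$, then $(u,B)=(\tilde u,\tilde B)$ near $t=0$.
\item The set $\mathcal B:=[0,T]\setminus\mathcal G$ has Hausdorff dimension
less than $\eta_*$. Hence $\mathcal H^{\eta_*}(\mathcal B)=0$.
\item $\supp_t(u,B)\subseteq N_{\ve_*}(\supp_t(\tilde u,\tilde B))$.
\item Both $y=u-\tilde u$ and $y=B-\tilde B$ satisfy
$\|y\|_{L^1_tL^2_x}+\|y\|_{L^\gamma_tW^{s,p}_x}\le\ve_*$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Sharp non-uniqueness]\label{Cor}
For $(s,\gamma,p)\in\mathcal S_1\cup\mathcal S_2$, every smooth,
divergence-free, mean-free datum has infinitely many weak solutions in
$L^\gamma_tW^{s,p}_x$. When $\alpha=1$ this includes $L^\gamma_tL^\infty_x$
for all $1\le\gamma<2$.
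\end{corollary}

\medskip\noindent{\bf Comments on main results.}

{\bf (i) The exponent $\beta'$.}
The statement printed in \cite{LZZ} introduces $\beta'$ before $\eta_*$ and
$(s,\gamma,p)$, but the proof there chooses it after them. Indeed, by
\cite[(1.13)--(1.15) and \S6.2]{LZZ}, that proof takes $\eta_*<1$ and produces
an exponent smaller than $10^{-9}\ve^2\eta_*^2$, with $\ve$ as in \eqref{eps}.
We state the theorem in the order in which it is proved there, and our exponent
is the larger one for all values of the parameters. It does not depend on
$\ve_*$ or on the data. An exponent uniform in $\eta_*$ and $(s,\gamma,p)$ is
obtained neither there nor here.

{\bf (ii) Tools.}
The proof uses no result from the convex integration literature. It relies only
on textbook facts: Sobolev embedding and interpolation, Bernstein's
inequalities, and the commutator estimate of the energy method. Parabolic
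smoothing plays no role, so $\nu_1$ and $\nu_2$ may vanish.

\medskip\noindent{\bf Distinctions from earlier schemes.}
Three changes account for the reduction in length.

\emph{One stress, no geometric lemma.}
The schemes in \cite{BBV,LZZ1,LZZ,NY} carry two stresses and use two geometric
lemmas, and \cite{Dai} uses a coupled geometric lemma. In the variables
$z^\pm=u\pm B$ of Els\"asser \cite{E50} the flux is $z^+\otimes z^-$, a product
of two independent fields. Every matrix $f\,e_i\otimes e_j$ is such a product,
whatever the sign of $f$, and some coordinate direction is orthogonal to both
$e_i$ and $e_j$. The relaxation with one matrix appears in Faraco--Lindberg
\cite{FL18}. The signed splitting of each component follows the work of
Modena--Sz\'ekelyhidi \cite{MS18} on the transport equation.

\emph{Gluing supplies the temporal intermittency.}
In \cite{CL22,LZZ} the stress is concentrated in time twice: first by gluing,
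and then by an oscillating temporal profile with its own corrector. We do it
once. We run an exact solution across a short interval, and remove its mismatch
at the right endpoint by cut-offs whose derivatives are the squares of the
temporal profiles. The mismatch is a function of $x$ alone, and the fundamental
theorem of calculus estimates it. The idea that a brief, strong oscillation can
create a prescribed increment is known from control theory \cite{AS05} and
drives \cite{CP,CDP}. Cancelling a time-averaged stress is also central to
\cite{BCK}. We avoid interactions by disjoint time supports, as in \cite{CL23}
and, for MHD, \cite{CLZ}.

\emph{One building block for both regimes.}
We use the travelling sheets of \cite{LZZ1}, which refine the shear flows of
\cite{BBV}, with a temporal corrector of the kind introduced in \cite{BV19}.
Coordinate directions suffice, and the two regimes differ only in the values of
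three parameters.

\subsection{Outline of the proof}
A \emph{pair} is a couple $z=(z^+,z^-)$ of divergence-free, mean-free vector
fields. It corresponds to $u=(z^++z^-)/2$ and $B=(z^+-z^-)/2$. Let $\PP$ be the
orthogonal projection onto divergence-free, mean-free fields, applied to each
member of a couple. For a matrix field $X$ let $(\dv X)_i=\sum_j\p_jX_{ij}$,
and set
\begin{gather*}
\cD X:=\PP(\dv X,\dv X^\top),\qquad
\cL z:=(-\Delta)^\alpha(\nu_1u+\nu_2B,\ \nu_1u-\nu_2B),\\
\cN(z):=\cL z+\cD(z^+\otimes z^-),\qquad \cE(z):=\p_tz+\cN(z).
\end{gather*}
Adding and subtracting the two equations shows that \eqref{MHD} is equivalent
to $\cE(z)=0$. The operator
\[
(\cR y)_{ij}:=\Delta^{-1}(\p_jy^+_i+\p_iy^-_j)
\]
has order $-1$, and $\cD\cR y=y$ for every pair $y$ because $\dv y^\pm=0$. Thus
any time-dependent pair solves the relaxed system
\begin{equation}\label{relax}
\p_tz+\cN(z)=\cD R(z),\qquad R(z):=\cR\cE(z).
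\end{equation}
The symmetric and skew parts of $R(z)$ are the Reynolds and magnetic stresses.

\begin{definition}[Admissible pairs]
A pair $z$ is admissible if it is continuous on $[0,T]\times\T^3$, and smooth on
$J\times\T^3$ for each closed interval $J$ of some finite partition of $[0,T]$.
We then write
\[
\tn z:=\|z\|_{L^\infty_tH^6_x}+\|\p_tz\|_{L^\infty_tH^3_x},\qquad
I(z):=\supp_t\cE(z).
\]
\end{definition}

An admissible pair is smooth at all times outside the closed set $I(z)$. Indeed,
the equation $\p_tz=-\cN(z)$ forces the one-sided time derivatives of every
order to agree there.

From now on we fix $(s,\gamma,p)$ and assume, as we may, that $\eta_*\le1$. One
step of the iteration is governed by a large number $M$. We put
\begin{equation}\label{par1}
\kappa:=\frac\ve5,\qquad b:=\frac{10}{\kappa\eta_*},\qquad \lambda:=M^b,\qquad
n:=\lceil M^4\rceil,\qquad h:=\frac Tn,
\end{equation}
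so that $\lambda^{-\kappa}=M^{-10/\eta_*}\le M^{-10}$. The building blocks have
frequency $\lambda$. Their concentration parameters $\rs,\rp$ and their lifetime
$\theta$ are given by
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 &\rs&\rp&\theta\\ \hline
s_1\ge s_2&\lambda^{2-2\alpha-3\ve}&1&\lambda^{-2\alpha+\ve}\\
s_1<s_2&\lambda^{-1+\ve}&\lambda^{-1+2\ve}&\lambda^{4-4\alpha-5\ve}
\end{array}
\]
Their speed, height and $L^\rho_x$-size are, respectively,
\[
\mu:=\rp\lambda^{2\alpha},\qquad A:=(\theta\rs\rp)^{-1/2},\qquad
K_\rho:=A(\rs\rp)^{1/\rho}.
\]
Apart from $\rs,\rp\le1$, we only use the following consequences of the table:
\begin{subequations}
\begin{gather}
A=\lambda^{2\alpha-1+\ve},\qquad
\lambda^{-2\alpha}\le\theta\le\lambda^{-2\kappa},\label{c1}\\
\min\{\lambda\rs,\ \lambda\rp,\ \mu\theta,\ \mu/A\}\ge\lambda^{\ve},\label{c2}\\
\lambda^s\theta^{1/\gamma}K_p\le\lambda^{-\ve}.\label{c3}
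\end{gather}
\end{subequations}
Here \eqref{c1} is read off from the table and \eqref{eps}. The four exponents
of $\lambda$ in \eqref{c2} are $(3-2\alpha-3\ve,\,1,\,\ve,\,1-\ve)$ for the
first row and $(\ve,\,2\ve,\,3-2\alpha-3\ve,\,\ve)$ for the second. The exponent
in \eqref{c3} is $s-s_1+\ve(1+\frac1\gamma-\frac3p)$ for the first row and
$s-s_2+\ve(1-\frac5\gamma+\frac3p)$ for the second. So \eqref{c2} and
\eqref{c3} also follow from \eqref{eps}.

\medskip{\bf $\bullet$ Gluing stage.}
Fix nine functions $g_{ij}\in C_c^\infty(0,1)$, $1\le i,j\le3$, with disjoint
supports and $\int g_{ij}^2=1$. A \emph{pulse} is a translate of one of the
functions $\theta^{-1/2}g_{ij}(t/\theta)$. Gluing reduces the defect $\cE(z)$ to
a sum of single entries, each carried by its own pulse.

\begin{theorem}[Concentration]\label{Thm-glue}
Let $M$ be sufficiently large and let $z$ be admissible with $\tn z\le M$. There
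are an admissible pair $\bar z$ and a union $U\subseteq N_h(I(z))$ of at most
$n$ closed intervals of length $\theta$ such that $\bar z=z$ at $t=0$ and
outside $N_h(I(z))$, and
\begin{gather}
\|\bar z-z\|_{L^\infty_tH^3_x}\lesssim M^{-2},\qquad
\tn{\bar z}\lesssim\lambda^3,\label{g1}\\
\cE(\bar z)=\sum_{\xi}g_\xi^2(t)\,\cD\big(f_\xi(x)E_\xi\big)+F.\label{g2}
\end{gather}
The sum has at most $9n$ terms, each $E_\xi$ is one of the matrices
$e_i\otimes e_j$, and the $g_\xi$ are pulses with disjoint supports in $U$. The
functions $f_\xi$ are smooth, $\supp_tF\subseteq U$, and
\begin{equation}\label{g3}
\|f_\xi\|_{C^1}\le1,\qquad
\sum_\xi\|f_\xi\|_{L^1}\lesssim\|R(z)\|_{L^1_{t,x}}+M^{-1},\qquad
\|F\|_{L^\infty_tL^2_x}\lesssim1.
\end{equation}
\end{theorem}

{\bf $\bullet$ Convex integration stage.}
Each term of the sum in \eqref{g2} is then cancelled by one building block. The
outcome is the following statement, which assumes no smallness of the stress.

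\begin{theorem}[Main iteration]\label{Thm-iter}
Let $M$ be sufficiently large and let $z$ be admissible with $\tn z\le M$. There
is an admissible pair $z'$ with $z'(0)=z(0)$ such that
\begin{gather}
\tn{z'}\le\lambda^8,\qquad
\|R(z')\|_{L^1_{t,x}}\lesssim\lambda^{-\kappa/2},\label{i1}\\
\|z'-z\|_{L^2_{t,x}}^2\lesssim\|R(z)\|_{L^1_{t,x}}+M^{-1},\label{i2}\\
\|z'-z\|_{L^1_tL^2_x}+\|z'-z\|_{L^\gamma_tW^{s,p}_x}\lesssim M^{-2},\label{i3}\\
\supp_t(z'-z)\cup I(z')\subseteq N_h(I(z)).\label{i4}
\end{gather}
Moreover, $I(z')$ can be covered by $n$ intervals of length $\theta$.
\end{theorem}

{\bf Organization of paper.}
Theorem \ref{Thm-glue} is proved in \S\ref{Sec-glue}. The perturbation for a
single entry is built in \S\ref{Sec-pert}, and its stress is estimated in
\S\ref{Sec-stress}. The proofs are concluded in \S\ref{Sec-proof}.
Appendix \ref{App} contains a multiplier bound.

\medskip{\bf Notations.}
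Implicit constants and the largeness of $M$ depend only on
$\alpha,\nu_1,\nu_2,T,s,\gamma,p,\eta_*$ and the fixed profiles. Constants may
also depend on the norm being estimated. They never depend on $M$ or $z$. One
may take $W^{s,p}$ to be the Bessel potential space or the Sobolev--Slobodeckij
space, since we only use $B^s_{p,1}\subseteq W^{s,p}$.

For $1\le\rho\le\infty$ we write $Y=O_\rho(K)$ if
\[
\|\p_t^m\nabla^NY\|_{L^\infty_tL^\rho_x}\lesssim K\lambda^{2\alpha m+N}
\qquad\text{for all }m,N\ge0.
\]
The Leibniz rule and H\"older's inequality give
$O_\infty(K)O_\rho(K')=O_\rho(KK')$ and $O_2(K)O_2(K')=O_1(KK')$.

\section{Concentrating the Reynolds and magnetic stresses}\label{Sec-glue}

\subsection{Regularity estimates}
Since $2\alpha\le3$ and $H^3$, $H^4$ are algebras, pairs $y,v$ satisfy
\begin{equation}\label{N}
\|\cN(v)\|_{H^3}\lesssim(1+\|v\|_{H^6})^2,\qquad
\|\cN(y)-\cN(v)\|_{L^2}\lesssim(1+\|y\|_{H^3}+\|v\|_{H^3})\|y-v\|_{H^3}.
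\end{equation}
We also need classical local existence, which in these variables is proved as
for the Euler equations.

\begin{proposition}\label{Prop-local}
There is $c>0$ such that, for every smooth pair $v_0$ with
$\|v_0\|_{H^6}\le M$, the problem $\cE(v)=0$, $v(0)=v_0$ has a smooth solution
on $[0,c/M]$ with $\|v(t)\|_{H^6}\le2M$.
\end{proposition}

\begin{proof}
We use the commutator estimate \cite[Lemma 3.4]{MB}: for $|\zeta|\le N$,
\[
\|\p^\zeta(y\cdot\nabla y')-y\cdot\nabla\p^\zeta y'\|_{L^2}
\le C_N\big(\|\nabla y\|_{L^\infty}\|y'\|_{H^N}
+\|\nabla y'\|_{L^\infty}\|y\|_{H^N}\big).
\]
The operator $\cL$ commutes with derivatives, and
$\langle\cL z,z\rangle=2\nu_1\|u\|_{\dot H^\alpha}^2
+2\nu_2\|B\|_{\dot H^\alpha}^2\ge0$. The nonlinear term in the equation for
$v^\pm$ is $\PP(v^\mp\cdot\nabla v^\pm)$, and $v^\mp\cdot\nabla$ is skew-adjoint.
Hence the Fourier--Galerkin approximations obey
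\[
\frac{d}{dt}\|v\|_{H^N}^2\le C_N\|\nabla v\|_{L^\infty}\|v\|_{H^N}^2 .
\]
The case $N=6$ gives the bound $2M$ on $[0,c/M]$. Gronwall's inequality then
bounds every $H^N$ norm on the same interval, and the equation bounds the time
derivatives. A subsequence converges to the desired solution.
\end{proof}

\subsection{Temporal gluing and proof of Theorem \ref{Thm-glue}}
Divide $[0,T]$ into $n$ closed intervals of length $h$. For large $M$ we have
$\theta<h<c/M$. On the intervals that do not meet $I(z)$, let $\bar z:=z$.

Let $J=[t_-,t_+]$ be one of the other intervals, so that
$J\subseteq N_h(I(z))$. Let $v$ be the solution on $J$ with $v(t_-)=z(t_-)$
given by Proposition \ref{Prop-local}. By \eqref{N}, both $\p_tz$ and $\p_tv$
are bounded in $H^3$ by $CM^2$. Therefore
\begin{equation}\label{zv}
\|z-v\|_{L^\infty(J;H^3)}\lesssim hM^2\lesssim M^{-2}.
\end{equation}
The mismatch at the right endpoint is
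\[
d:=(z-v)(t_+)=\int_J\cE(z)\,dt-\int_J\big(\cN(z)-\cN(v)\big)\,dt .
\]
Put $S:=\cR d$. From \eqref{N}, \eqref{zv} and $\|d\|_{H^6}\le3M$ we get
\begin{equation}\label{S}
\|S\|_{H^4}\lesssim M^{-2},\qquad \|S\|_{H^7}\lesssim M,\qquad
\|S\|_{L^1}\le\|R(z)\|_{L^1(J\times\T^3)}+ChM^{-1}.
\end{equation}
The nine pulses $g_{J,ij}(t):=\theta^{-1/2}g_{ij}((t-t_++\theta)/\theta)$ are
supported in $U_J:=[t_+-\theta,t_+]$. Define on $J$
\[
\bar z(t):=v(t)+\sum_{i,j}\Big(\int_{t_-}^tg_{J,ij}^2\Big)\,
\cD(S_{ij}\,e_i\otimes e_j).
\]
Since $\cD S=d$, we have $\bar z=z$ at both endpoints of $J$. Thus $\bar z$ is
admissible and $\bar z(0)=z(0)$. By \eqref{S},
$\|\bar z-v\|_{H^3}\lesssim M^{-2}$ on $J$, and
$\tn{\bar z}\lesssim M^2+\theta^{-1}\lesssim\lambda^3$. With \eqref{zv} this
proves \eqref{g1}.

Because $\cE(v)=0$, on $J$ we have
\[
\cE(\bar z)=\sum_{i,j}g_{J,ij}^2\,\cD(S_{ij}\,e_i\otimes e_j)+F,\qquad
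F:=\cN(\bar z)-\cN(v).
\]
The term $F$ vanishes off $U_J$, and $\|F\|_{L^2}\lesssim M^{-1}$ by \eqref{N}.
This is \eqref{g2} with $\xi=(J,i,j)$, $f_\xi=S_{ij}$ and $U=\bigcup_JU_J$.
Finally, \eqref{g3} follows from \eqref{S}, the embedding $H^4\subseteq C^1$ and
$nh=T$. \qed

\section{Velocity and magnetic perturbations}\label{Sec-pert}

This section and the next prove the following statement about one term of
\eqref{g2}.

\begin{proposition}[Cancellation of one entry]\label{Prop-entry}
Let $g$ be a pulse, let $E=e_i\otimes e_j$, and let $f\in C^\infty(\T^3)$ satisfy
$\|f\|_{C^1}\le1$. There is a smooth pair $w$ with $\supp_tw\subseteq\supp g$
such that
\begin{gather}
\tn w\lesssim\lambda^{15/2},\qquad
\|w\|_{L^1_tL^2_x}+\|w\|_{L^\gamma_tW^{s,p}_x}\lesssim\lambda^{-\kappa},\label{w1}\\
\|w\|_{L^2_{t,x}}^2\lesssim\|f\|_{L^1}+\lambda^{-\kappa},\label{w2}\\
\big\|\cR\big(\cE(w)+g^2\cD(fE)\big)\big\|_{L^1_{t,x}}
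\lesssim\lambda^{-\kappa}.\label{w3}
\end{gather}
\end{proposition}

The velocity and magnetic perturbations are $(w^+\pm w^-)/2$. Fix an index
$k\notin\{i,j\}$; the case $i=j$ is allowed. For a scalar function $Y$,
\begin{equation}\label{DE}
\cD(YE)=\PP(\p_jY\,e_i,\ \p_iY\,e_j).
\end{equation}
No $x_k$-derivative occurs here, so we place the fastest oscillation in $x_k$.

\subsection{Spatial-temporal building blocks}
Fix $\Phi_*\in C_c^\infty(-1,1)$ with $\int(\Phi_*')^2=2\pi$. For $0<r\le1$ let
$\Phi_r$ be the $2\pi$-periodization of $r^{1/2}\Phi_*(\cdot/r)$, and let
$\phi_r:=\Phi_r'$. Then $\phi_r^2$ has mean one. So
$\Theta_r(y):=\int_0^y(\phi_r^2-1)$ is periodic and bounded by $4\pi$. With
$\sigma:=\lceil\lambda\rs\rceil$, define
\begin{gather*}
\phi:=\phi_{\rs}(\sigma x_k),\qquad
\Phi:=\sigma^{-1}\Phi_{\rs}(\sigma x_k),\qquad
\Theta:=\sigma^{-1}\Theta_{\rs}(\sigma x_k),\\
\psi:=\phi_{\rp}(x_i+\mu t),\qquad \Psi:=\Theta_{\rp}(x_i+\mu t).
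\end{gather*}
Then $\p_k\Phi=\phi$, $\p_k\Theta=\phi^2-1$ and $\p_t\Psi=\mu(\psi^2-1)$. Hence
\begin{equation}\label{key}
\psi^2\phi^2=1+\p_k\Theta+\mu^{-1}\phi^2\,\p_t\Psi .
\end{equation}
This identity gives both the $L^2$ estimate and the cancellation of the stress.

\begin{lemma}[Estimates of building blocks]\label{Lem-block}
We have $|\Theta|\lesssim\lambda^{-\ve}$ and, for $1\le\rho\le\infty$,
\begin{gather}
g\psi\phi=O_\rho(K_\rho),\qquad g\psi\Phi=O_\rho(\lambda^{-1}K_\rho),\qquad
g\Phi\nabla\psi=O_\rho(\lambda^{-\ve}K_\rho),\label{b1}\\
\mu^{-1}g^2\phi^2\,(\Psi,\nabla\Psi)=O_\rho(\lambda^{-\ve}K_\rho),\qquad
\mu^{-1}(g^2)'\phi^2\Psi=O_1(\lambda^{-\ve}\theta^{-1}).\label{b2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{c2}, $\sigma\ge\lambda^\ve$, which bounds $\Theta$. Scaling gives
$\|\Phi_r^{(N)}\|_{L^\rho}\lesssim r^{1/\rho+1/2-N}$. We also have
$\lambda\le\sigma/\rs\le2\lambda$, $\rp^{-1}\le\lambda^{1-\ve}$ and
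$\theta^{-1}\le\mu/\rp=\lambda^{2\alpha}$. Therefore
\begin{gather*}
g=O_\infty(\theta^{-1/2}),\qquad (g^2)'=O_\infty(\theta^{-2}),\qquad
\phi,\ \lambda\Phi=O_\rho(\rs^{1/\rho-1/2}),\qquad
\phi^2=O_\rho(\rs^{1/\rho-1}),\\
\psi,\ \rp\nabla\psi=O_\rho(\rp^{1/\rho-1/2}),\qquad
\Psi,\ \nabla\Psi=O_\rho(\rp^{1/\rho-1}).
\end{gather*}
For the last bound, note that $\Psi$ is bounded and
$\nabla\Psi=(\psi^2-1)e_i$. Since $k\ne i$, the $L^\rho$ norms of a function of
$x_k$ and a function of $x_i$ multiply, by Fubini's theorem. This gives
\eqref{b1}. It also bounds the two expressions in \eqref{b2} by
$O_\rho(\mu^{-1}AK_\rho)$ and $O_1(\mu^{-1}\theta^{-2})$, and \eqref{c2}
finishes the proof.
\end{proof}

\subsection{Amplitudes}
The functions $|f|^{1/2}$ and $-\sgn(f)|f|^{1/2}$ have product $-f$, and their
$C^{1/2}$ norms are bounded by an absolute constant. Let $a^+$ and $a^-$ be
their mollifications at scale $\lambda^{-2\kappa}$, and put $a:=a^+a^-$.
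Mollification changes each function by at most $C\lambda^{-\kappa}$. Thus, for
$N\ge0$,
\begin{equation}\label{amp}
|a+f|\lesssim\lambda^{-\kappa},\qquad
(a^\pm)^2\lesssim|f|+\lambda^{-\kappa},\qquad
|\nabla^Na^\pm|+|\nabla^Na|\lesssim\lambda^{2\kappa N}.
\end{equation}

\subsection{Velocity and magnetic perturbations}\leavevmode

{\bf $\bullet$ Principal part.} Let
\[
w_P:=g\psi\phi\,(a^+e_i,\ a^-e_j),\qquad\text{so that}\qquad
w_P^+\otimes w_P^-=a\,g^2\psi^2\phi^2E .
\]

{\bf $\bullet$ Incompressibility corrector.} The matrices
\[
\Omega^+:=a^+g\psi\Phi\,(e_i\otimes e_k-e_k\otimes e_i),\qquad
\Omega^-:=a^-g\psi\Phi\,(e_j\otimes e_k-e_k\otimes e_j)
\]
are skew, so $\dv\Omega:=(\dv\Omega^+,\dv\Omega^-)$ is a pair. It equals
$w_P+w_C$, where
\[
w_C:=g\Phi\,\big(\p_k(a^+\psi)e_i-\p_i(a^+\psi)e_k,\ \
\p_k(a^-\psi)e_j-\p_j(a^-\psi)e_k\big).
\]

{\bf $\bullet$ Temporal corrector.} Let
\[
w_T:=-\mu^{-1}g^2\phi^2\big(\p_j(a\Psi)e_i,\ \p_i(a\Psi)e_j\big).
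\]
By \eqref{DE}, $\PP w_T=-\mu^{-1}g^2\cD(a\phi^2\Psi E)$.

The perturbation is the smooth pair
\begin{equation}\label{w}
w:=\dv\Omega+\PP w_T=\PP(w_P+w_C+w_T).
\end{equation}
It vanishes whenever $g$ does. Lemma \ref{Lem-block}, \eqref{amp} and
$\ve=5\kappa$ give, for $1\le\rho\le\infty$,
\begin{equation}\label{size}
w_P=O_\rho(K_\rho),\qquad \Omega=O_\rho(\lambda^{-1}K_\rho),\qquad
w_C,\ w_T=O_\rho(\lambda^{-3\kappa}K_\rho).
\end{equation}
As $\PP$ is bounded on $L^2$ and $K_2=\theta^{-1/2}$, it follows that
\begin{equation}\label{size2}
w,\ w_P=O_2(\theta^{-1/2}),\qquad w-w_P=O_2(\lambda^{-3\kappa}\theta^{-1/2}).
\end{equation}

\subsection{Verification of the estimates for the perturbation}
Recall that $\supp g$ lies in an interval of length $\theta$. By \eqref{size2}
and \eqref{c1}, we have $\tn w\lesssim\lambda^6\theta^{-1/2}\le\lambda^{15/2}$
and $\|w\|_{L^1_tL^2_x}\lesssim\theta^{1/2}\le\lambda^{-\kappa}$. Note that
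\begin{equation}\label{srange}
s<\max\{s_1,s_2\}\le1+1/p\le2 .
\end{equation}
So Lemma \ref{Lem-mult} applies to \eqref{w}, and with \eqref{size} and
\eqref{c3} it yields
\[
\|w\|_{L^\gamma_tW^{s,p}_x}\lesssim\theta^{1/\gamma}\lambda^sK_p\log\lambda
\le\lambda^{-\ve}\log\lambda\lesssim\lambda^{-\kappa}.
\]
This proves \eqref{w1}.

Next let $\omega:=(a^+)^2+(a^-)^2$, which does not depend on $t$. We insert
\eqref{key}, use $\int g^2=1$, and integrate by parts in $x_k$ and in $t$:
\[
\|w_P\|_{L^2_{t,x}}^2=\int\omega\,dx-\int\Theta\,\p_k\omega\,dx
-\iint\omega\,\mu^{-1}(g^2)'\phi^2\Psi\,dx\,dt .
\]
By \eqref{amp} and Lemma \ref{Lem-block}, the three terms are bounded by
multiples of $\|f\|_{L^1}+\lambda^{-\kappa}$, $\lambda^{2\kappa-\ve}$ and
$\lambda^{-\ve}$. Since $\|w-w_P\|_{L^2_{t,x}}\lesssim\lambda^{-3\kappa}$ by
\eqref{size2}, we obtain \eqref{w2}.

\section{Reynolds and magnetic stresses}\label{Sec-stress}

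It remains to prove \eqref{w3}.

\subsection{Decomposition of the stress}
By \eqref{key} and the definition of $w_T$,
\begin{align*}
\cD(w_P^+\otimes w_P^-)&=g^2\cD(aE)+g^2\cD(a\,\p_k\Theta\,E)
+\mu^{-1}g^2\cD(a\phi^2\p_t\Psi\,E),\\
\p_t\PP w_T&=-\mu^{-1}(g^2)'\cD(a\phi^2\Psi E)
-\mu^{-1}g^2\cD(a\phi^2\p_t\Psi\,E).
\end{align*}
The last terms cancel when the two lines are added. Hence
\[
\cR\big(\cE(w)+g^2\cD(fE)\big)=R_{lin}+R_{osc.1}+R_{osc.2}+R_{osc.3}+R_{cor},
\]
where
\begin{align*}
R_{lin}&:=\cR\dv\p_t\Omega+\cR\cL\PP(w_P+w_C+w_T),\\
R_{osc.1}&:=g^2\,\cR\cD\big((a+f)E\big),\\
R_{osc.2}&:=g^2\,\cR\cD(a\,\p_k\Theta\,E),\\
R_{osc.3}&:=-\cR\cD\big(a\,\mu^{-1}(g^2)'\phi^2\Psi E\big),\\
R_{cor}&:=\cR\cD(w^+\otimes w^--w_P^+\otimes w_P^-).
\end{align*}

\subsection{Verification of the stress estimate}
All five terms are supported in a time interval of length $\theta$. The
multipliers $\cR\dv$ and $\cR\cD$ are homogeneous of degree $0$, and
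$\cR\cL\PP$ is homogeneous of degree $2\alpha-1<2$.

\smallskip{\bf (i) Linear error.}
By \eqref{size}, $\p_t\Omega=O_1(\lambda^{2\alpha-1}K_1)$ and
$w_P+w_C+w_T=O_1(K_1)$. Since $\theta K_1=1/A$, Lemma \ref{Lem-mult} and
\eqref{c1} give
\[
\|R_{lin}\|_{L^1_{t,x}}\lesssim\theta\lambda^{2\alpha-1}K_1\log\lambda
=\lambda^{-\ve}\log\lambda .
\]

{\bf (ii) Oscillation error.}
The operator $\cR\cD$ is bounded on $L^2$ and $\int g^2=1$. So \eqref{amp} gives
$\|R_{osc.1}\|_{L^1_{t,x}}\lesssim\lambda^{-\kappa}$. For the second term we use
\eqref{DE} and the identity
$\p_k\Theta\,\nabla a=\p_k(\Theta\nabla a)-\Theta\,\p_k\nabla a$. As $\cR\PP$
maps $H^{-1}$ to $L^2$,
\[
\|R_{osc.2}\|_{L^1_{t,x}}\lesssim\|\p_k\Theta\,\nabla a\|_{H^{-1}}
\lesssim\|\Theta\|_{L^\infty}\|a\|_{C^2}
\lesssim\lambda^{4\kappa-\ve}=\lambda^{-\kappa}.
\]
For the third term, \eqref{b2} and Lemma \ref{Lem-mult} give
$\|R_{osc.3}\|_{L^1_{t,x}}\lesssim\lambda^{-\ve}\log\lambda$.

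\smallskip{\bf (iii) Corrector error.}
By \eqref{size2},
\[
w^+\otimes w^--w_P^+\otimes w_P^-
=(w-w_P)^+\otimes w^-+w_P^+\otimes(w-w_P)^-=O_1(\lambda^{-3\kappa}\theta^{-1}).
\]
Lemma \ref{Lem-mult} then gives
$\|R_{cor}\|_{L^1_{t,x}}\lesssim\lambda^{-3\kappa}\log\lambda$.

\smallskip
Each of these bounds is at most $C\lambda^{-\kappa}$. This proves \eqref{w3} and
completes the proof of Proposition \ref{Prop-entry}. \qed

\section{Proof of main results}\label{Sec-proof}

\subsection{Proof of main iteration in Theorem \ref{Thm-iter}}
Take $\bar z$ from Theorem \ref{Thm-glue}. Let $w_\xi$ be the pair that
Proposition \ref{Prop-entry} assigns to $(g_\xi,E_\xi,f_\xi)$, and set
\[
W:=\sum_\xi w_\xi,\qquad z':=\bar z+W .
\]
Then $z'$ is admissible and $z'(0)=z(0)$. The $w_\xi$ have disjoint time
supports, so $\cE(W)=\sum_\xi\cE(w_\xi)$. By \eqref{g2},
\begin{equation}\label{new}
\cE(z')=\sum_\xi\big(\cE(w_\xi)+g_\xi^2\cD(f_\xi E_\xi)\big)+F
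+\cD(\bar z^+\otimes W^-+W^+\otimes\bar z^-).
\end{equation}
Thus $I(z')$ and $\supp_tW$ lie in $U$. This gives \eqref{i4} and the covering
of $I(z')$.

By \eqref{g1}, $\|\bar z\|_{L^\infty_{t,x}}\lesssim M$. We apply $\cR$ to
\eqref{new} and estimate the last two terms in $L^1_tL^2_x$. Using \eqref{w3},
\eqref{g3} and \eqref{w1}, we get
\[
\|R(z')\|_{L^1_{t,x}}\lesssim n\lambda^{-\kappa}+n\theta+Mn\lambda^{-\kappa}
\lesssim M^5\lambda^{-\kappa}\le\lambda^{-\kappa/2}.
\]
Disjointness of the supports also gives
$\tn{z'}\le C\lambda^{15/2}\le\lambda^8$ for large $M$. So \eqref{i1} holds.

Since $n\lambda^{-\kappa}\lesssim M^{-6}$, summing \eqref{w2} and \eqref{w1}
over $\xi$ and using \eqref{g3} yields
\[
\|W\|_{L^2_{t,x}}^2=\sum_\xi\|w_\xi\|_{L^2_{t,x}}^2
\lesssim\|R(z)\|_{L^1_{t,x}}+M^{-1},\qquad
\|W\|_{L^1_tL^2_x}+\|W\|_{L^\gamma_tW^{s,p}_x}\lesssim M^{-6}.
\]
By \eqref{srange}, $H^3\subseteq B^s_{p,1}\subseteq W^{s,p}$. Hence \eqref{g1}
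bounds $\bar z-z$ by $CM^{-2}$ in all three norms, and \eqref{i2} and
\eqref{i3} follow. \qed

\subsection{Proof of Theorem \ref{Thm-main}}
Let $z_0:=(\tilde u+\tilde B,\tilde u-\tilde B)$. Choose $M_0\ge\tn{z_0}$ large,
and let $M_{q+1}:=M_q^{8b}$. Denote by $\lambda_q,n_q,h_q,\theta_q$ the
parameters attached to $M=M_q$, so that $M_{q+1}=\lambda_q^8$. Repeated use of
Theorem \ref{Thm-iter} gives admissible pairs $z_q$ with $z_q(0)=z_0(0)$ and
\begin{equation}\label{seq}
\tn{z_q}\le M_q,\qquad \|R(z_q)\|_{L^1_{t,x}}\lesssim M_q^{-\kappa/16}
\qquad(q\ge1).
\end{equation}

\emph{Convergence and small deviations.}
For $q\ge1$, \eqref{i2} and \eqref{seq} give
\[
\|z_{q+1}-z_q\|_{L^2_{t,x}}\lesssim M_q^{-\kappa/32},\qquad
\|z_{q+1}-z_q\|_{H^1_{t,x}}\lesssim M_q^{8b}.
\]
We have $8b\beta'=\kappa/50$ and $(1-\beta')\kappa/32\ge\kappa/40$. By
interpolation, $\|z_{q+1}-z_q\|_{H^{\beta'}_{t,x}}\lesssim M_q^{-\kappa/200}$.
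So $z_q$ converges in $H^{\beta'}_{t,x}$ to some $z$, which defines $(u,B)$. By
\eqref{i3},
\[
\|z-z_0\|_{L^1_tL^2_x}+\|z-z_0\|_{L^\gamma_tW^{s,p}_x}
\lesssim\sum_{q\ge0}M_q^{-2}\lesssim M_0^{-2}.
\]
Hence $u,B\in H^{\beta'}_{t,x}\cap L^\gamma_tW^{s,p}_x$, and (v) holds if $M_0$
is large.

\emph{The equation.}
Test \eqref{relax} for $z_q$ against divergence-free fields in
$C_c^\infty([0,T)\times\T^3)$. As $z_q$ is continuous in time, the only boundary
term comes from $z_q(0)=z_0(0)$. The right-hand side tends to zero by
\eqref{seq}, and $z_q^+\otimes z_q^-\to z^+\otimes z^-$ in $L^1_{t,x}$. The sum
and the difference of the two limiting identities are those of
Definition \ref{Def-weak}. This proves (i).

\emph{Smoothness and temporal support.}
Let $\tau_q:=\sum_{q'\ge q}h_{q'}\lesssim M_q^{-4}$ and
$\Gamma_q:=N_{\tau_q}(I(z_q))$. By \eqref{i4}, the closed sets $\Gamma_q$
decrease and $z_{q+1}=z_q$ off $\Gamma_q$. Therefore $z=z_q$ off $\Gamma_q$, and
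$z_q$ is smooth there. So $z$ is smooth on $\mathcal G\times\T^3$, where
\[
\mathcal G:=(0,T)\setminus\bigcap_{q\ge0}\Gamma_q .
\]
This set is open, hence a countable union of open intervals. Its complement is
shown below to be a null set, and we define $z(t):=z_0(t)$ there.

Take $M_0$ so large that $\tau_0\le\ve_*$. Since $z=z_0$ off $\Gamma_0$ and
$I(z_0)\subseteq\supp_tz_0$, we obtain (iv). If $(\tilde u,\tilde B)$ solves
\eqref{MHD} on $[0,t_0]$, then $I(z_0)\subseteq[t_0,T]$, and we also require
$\tau_0<t_0$. Then $z=z_0$ on $[0,t_0-\tau_0)$, which completes (ii).

\emph{The singular set.}
We have $\tau_{q+1}\lesssim\lambda_q^{-32}\le\theta_q$. So $\Gamma_{q+1}$ is
covered by $n_q$ intervals of length at most $C\theta_q$. Since
$\theta_q\le\lambda_q^{-\kappa}=M_q^{-10/\eta_*}$,
\[
n_q(C\theta_q)^{\eta_*/2}\lesssim M_q^4M_q^{-5}\longrightarrow0 .
\]
Thus $\mathcal B=\{0,T\}\cup\bigcap_q\Gamma_q$ has Hausdorff dimension at most
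$\eta_*/2$, which proves (iii). \qed

\subsection{Proof of Corollary \ref{Cor}}
Fix a smooth, divergence-free, mean-free field $y\ne0$ on $\T^3$. Given the
datum $(u_0,B_0)$, apply Theorem \ref{Thm-main} to $(u_0+Nty,B_0)$ for
$N=1,2,\dots$, with $\ve_*<T^2\|y\|_{L^2}/4$. By (v), the resulting solutions
are pairwise distinct. For $\alpha=1$ and $1\le\gamma<2$, the triple
$(0,\gamma,\infty)$ lies in $\mathcal S_1$. \qed

\appendix
\section{A standard tool}\label{App}

The following bound lets us work directly in $L^1$ and $L^\infty$, at the cost
of a logarithm.

\begin{lemma}\label{Lem-mult}
Let $Q$ be a Fourier multiplier on $\T^3$ that annihilates constants. Assume its
(matrix) symbol is smooth on $\R^3\setminus\{0\}$ and homogeneous of degree
$m\ge0$. Let $s'\ge0$, $m+s'\le2$, $1\le\rho\le\infty$ and $\lambda\ge2$. If
$Y=O_\rho(K)$, then
\[
\|QY\|_{L^\infty_tW^{s',\rho}_x}\lesssim K\lambda^{m+s'}\log\lambda .
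\]
\end{lemma}

\begin{proof}
Let $\Delta_L$, $L=1,2,4,\dots$, be the Littlewood--Paley projections onto
nonzero frequencies of size about $L$. Bernstein's inequalities
\cite[Lemmas 2.1 and 2.2]{BCD} pass to $\T^3$ by periodizing the kernels. They
give
\[
\|Q\Delta_LY\|_{L^\rho}\lesssim
L^m\min\{\|Y\|_{L^\rho},\ L^{-3}\|\nabla^3Y\|_{L^\rho}\}
\lesssim KL^m\min\{1,(\lambda/L)^3\}.
\]
Multiplying by $L^{s'}$ and summing over $L$ gives the stated bound for the
$B^{s'}_{\rho,1}$ norm of $QY$.
\end{proof}

\end{document}
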